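\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2cm]{geometry}
\newcommand{\din}{\delta_{in}}
\newcommand{\dout}{\delta_{out}}
\newcommand{\ocin}{{\overline{c}_{in}}}
\newcommand{\ocout}{{\overline{c}_{out}}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\reg}{\rightsquigarrow}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\title{Short proofs for the vertex and edge counts in directed scale-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the directed preferential attachment graph of Bollob\'as, Borgs, Chayes and Riordan with $t$ edges.
Grechnikov found the asymptotic expectation, and proved concentration, for two of its statistics:
the number $n_{in}(t,d)$ of vertices of in-degree $d$, with no restriction on $d$, and the number
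$X(t,d_1,d_2)$ of edges with source of out-degree $d_1$ and target of in-degree $d_2$.
We give short self-contained proofs of all four of his theorems.
The main step is to centre the degree counts by the random total attachment weight instead of by time.
This also improves the remainder in $\E n_{in}(t,d)$ from $O((d+1)^{-1+\varepsilon})$ to $O((d+1)^{-1})$.
\end{abstract}

\section{Introduction}
Many large networks, the web among them, grow over time and have degree sequences close to a power law.
Barab\'asi and Albert \cite{BA} explained this by preferential attachment, under which new edges favour vertices of high degree.
The power law was proved for degrees up to a small power of the size of the graph by Bollob\'as, Riordan, Spencer and
Tusn\'ady \cite{BRST} and, for a shifted attachment rule, by Buckley and Osthus \cite{BO}.
The restriction on the degree was removed by Brightwell and Luczak \cite{BL} for the preferential attachment tree
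and by Grechnikov \cite{G0} for the Buckley--Osthus model.
In all these models the denominator of the attachment probability is deterministic.

In the directed model of Bollob\'as, Borgs, Chayes and Riordan \cite{BBCR} some steps add no vertex.
The denominator is then random and correlated with the degree counts, so their expectations satisfy no closed recurrence.
Fixed degrees were treated in \cite{BBCR}, and Cooper \cite{C} treated slowly growing degrees in a related model.
Grechnikov \cite{G} covered all degrees, and also counted edges according to the degrees of their ends.
Later papers \cite{S,WR,B} describe the joint limit law of the two degrees of a vertex through negative binomial
distributions and birth processes. We know of no proof of the theorems of \cite{G} other than the original one.
The purpose of this paper is to give a simpler one.

\section{The model and the statements}
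Fix $\alpha,\beta,\gamma\ge0$ with $\alpha+\beta+\gamma=1$ and $\alpha+\gamma>0$, and fix $\din,\dout\ge0$.
The process starts at time $t_0$ from a fixed directed graph with $t_0$ edges and at least one vertex,
where $t_0\ge1$ if $\din\dout=0$. At time $t$ the graph has $t$ edges and $N_t$ vertices.
A \emph{random source} and a \emph{random target} are vertices drawn with probabilities
$\frac{d_{out}(v)+\dout}{t+\dout N_t}$ and $\frac{d_{in}(v)+\din}{t+\din N_t}$ respectively.
Step $t$ leads from time $t$ to time $t+1$. Its \emph{type} is chosen independently of the past:
\begin{itemize}
\item[$(\dagger)$] with probability $\alpha$, an edge is drawn from a new vertex to a random target;
\item[$(\dagger\dagger)$] with probability $\beta$, an edge is drawn from a random source to an independent random target;
\item[$(\ddagger)$] with probability $\gamma$, an edge is drawn from a random source to a new vertex.
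\end{itemize}
Let $\cF_t$ be the history up to time $t$, and put
$$
\ocin=\frac{1-\gamma}{1+\din(\alpha+\gamma)},\qquad \ocout=\frac{1-\alpha}{1+\dout(\alpha+\gamma)}.
$$
Estimates refer to $t\ge\max(t_0,1)$. Unless we say otherwise, the constants in $O(\cdot)$ and $\asymp$ depend only on
the parameters and the initial graph.

We begin with the number $n_{in}(t,d)$ of vertices of in-degree $d$.
Reversing all edges gives the corresponding results for $n_{out}(t,d)$.
Suppose that $\alpha+\beta>0$ and $\gamma+\din>0$, which means that $0<\ocin<1$. With $c=\ocin$ and $\delta=\din$, let
$$
f_0=\frac{\alpha}{1+c\delta},\qquad
f_d=\frac{1-c}{c^2}\,\frac{\Gamma(\delta+1/c)}{\Gamma(1+\delta)}\,\frac{\Gamma(d+\delta)}{\Gamma(d+\delta+1+1/c)}
\asymp d^{-1-1/c}\quad(d\ge1).
$$

\begin{theorem}\label{t1}
If $\alpha+\beta>0$ and $\gamma+\din>0$, then, uniformly in $t$ and $d\ge0$,
$$\E n_{in}(t,d)=f_dt+O\left(\frac1{d+1}\right).$$
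\end{theorem}

\begin{theorem}\label{t2}
Under the same assumptions, $\E(n_{in}(t,d)-f_dt)^2=O\left(f_dt+\frac1{d+1}\right)$.
Hence, for any $d=d(t)$, with probability $1-O(\ln^{-2}t)$,
$$|n_{in}(t,d)-f_dt|\le\left(\sqrt{f_dt}+(d+1)^{-1/2}\right)\ln t.$$
\end{theorem}

These are Theorems 1 and 2 of \cite{G}, with $\varepsilon$ removed from the exponents $-1+\varepsilon$ and $-\frac12+\varepsilon$.

Next, let $X(t,d_1,d_2)$ count the edges, other than loops, whose source has out-degree $d_1$ and whose target has in-degree $d_2$.
Index $1$ will mean ``out'' and index $2$ will mean ``in'', so $c_1=\ocout$, $c_2=\ocin$, $\delta_1=\dout$, $\delta_2=\din$.
Put $\theta=1-c_1-c_2$ and $T_k=d_k^{1/c_k}$. For $i,j\in\{0,1\}$ put
\begin{gather*}
a_i=\delta_1+\frac1{c_1}+i,\qquad a_i'=a_i-\frac\theta{c_1},\qquad
b_j=\delta_2+\frac1{c_2}+j,\qquad b_j'=b_j-\frac\theta{c_2},\\
\rho_i=\frac{\gamma^{1-i}\alpha^i}{(1-\alpha)\Gamma(i+\delta_1)},\qquad
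\sigma_j=\frac{\alpha^{1-j}\gamma^j}{(1-\gamma)\Gamma(j+\delta_2)},\\
A_i=\frac{\gamma\rho_i}{c_2\Gamma(1+\delta_2)},\qquad
B_j=\frac{\alpha\sigma_j}{c_1\Gamma(1+\delta_1)},\qquad C_{ij}=\beta\rho_i\sigma_j.
\end{gather*}
Let $\Omega=\{(u,v)\in(0,\infty)^2: T_2u^{1/c_1}<T_1v^{1/c_2}\}$, and for $a,b>0$ define
$$
\kappa_1(a,b)=\iint_\Omega u^{a-1}v^{b-1}e^{-u-v}\,du\,dv,\qquad
\kappa_2(a,b)=\Gamma(a)\Gamma(b)-\kappa_1(a,b).
$$
Each occurrence of $\Lambda$ stands for a factor $1+O(1/d_1+1/d_2)$.

\begin{theorem}\label{t3}
Let $\alpha,\beta,\gamma,\din,\dout>0$ and $d_1,d_2\ge2$. Then $\E X(t,d_1,d_2)=c_Xt+O_{d_1,d_2}(1)$, where
$c_X=c_X(d_1,d_2)=c_{X1}+c_{X2}+c_{X3}$ and
$$
T_1T_2\,c_{X1}=T_2^\theta\sum_iA_i\kappa_1(a_i,b_0')\Lambda,\qquad
T_1T_2\,c_{X2}=T_1^\theta\sum_jB_j\kappa_2(a_0',b_j)\Lambda.
$$
If $\theta\ne0$, then
$$
T_1T_2\,c_{X3}=\sum_{i,j}\frac{C_{ij}}\theta
\left(T_2^\theta\kappa_1(a_i,b_j')\Lambda+T_1^\theta\kappa_2(a_i',b_j)\Lambda-\Gamma(a_i)\Gamma(b_j)\Lambda\right).
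$$
If $\theta=0$, then
$$
T_1T_2\,c_{X3}=\sum_{i,j}C_{ij}
\left(\kappa_1\ln T_2-\frac{\partial_b\kappa_1}{c_2}+\kappa_2\ln T_1-\frac{\partial_a\kappa_2}{c_1}\right)(a_i,b_j)
+O\left(\frac{\ln d_2}{d_1}+\frac{\ln d_1}{d_2}\right).
$$
If $d_1,d_2\to\infty$ and $T_1/T_2\to0$, then
$$
T_1T_2\,c_X\sim\begin{cases}D_-T_1^\theta,&\theta>0,\\ D\ln T_1,&\theta=0,\\ D/|\theta|,&\theta<0,\end{cases}
$$
where $D=\sum_{i,j}C_{ij}\Gamma(a_i)\Gamma(b_j)$ and
$D_-=\sum_jB_j\Gamma(a_0')\Gamma(b_j)+\theta^{-1}\sum_{i,j}C_{ij}\Gamma(a_i')\Gamma(b_j)$.
If instead $T_1/T_2\to\infty$, then on the right $T_1$ is replaced by $T_2$, and $D_-$ by
$D_-'=\sum_iA_i\Gamma(a_i)\Gamma(b_0')+\theta^{-1}\sum_{i,j}C_{ij}\Gamma(a_i)\Gamma(b_j')$.
\end{theorem}

\begin{theorem}\label{t4}
Under the assumptions of Theorem \ref{t3}, for fixed $d_1,d_2$, the probability that
$$|X(t,d_1,d_2)-\E X(t,d_1,d_2)|<\sqrt t\ln t$$
tends to $1$ as $t\to\infty$.
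\end{theorem}

These are Theorems 3 and 4 of \cite{G}, with the same constants $A_i,B_j,C_{ij}$.
In terms of the function $\kappa$ used there,
$\kappa_1(a,b)=\kappa(a,b,c_1/c_2,d_1/d_2^{c_1/c_2})$ and $\kappa_2(a,b)=\kappa(b,a,c_2/c_1,d_2/d_1^{c_2/c_1})$.

The proof in \cite{G} conditions on $N_t$. It works with a family of power laws indexed by the proportion of steps that add a vertex,
and controls two derivatives in this index. The resulting induction is carried out three times:
for vertices, for pairs of vertices, and for edges.
We use a single power law. With the right centring, the error satisfies an exact linear recurrence \eqref{grec}
driven by independent noise of mean zero. A variance inequality (Lemma \ref{var}) replaces the analysis of pairs.
One scalar lemma (Lemma \ref{sa}) gives both the mean and the concentration of $X$, and one pointwise estimate \eqref{local}
gives all the formulas for $c_X$.

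Several ingredients are borrowed. Equation \eqref{frec} and the idea of conditioning on the types come from \cite{BBCR}.
Induction against product weights such as \eqref{h} is used in \cite{G}.
That the variance of a degree count should be comparable to its mean is suggested, for trees, in \cite{BL}.
Lemma \ref{sa} is a moment computation of the kind usual in stochastic approximation \cite{Ch}.
Section \ref{integrals} applies to edges the negative binomial representation used for vertices in \cite{S,WR,B}.
Everything we need from these sources is proved below.
We quote the estimate $\Gamma(d+a)/\Gamma(d+b)=d^{a-b}(1+O_{a,b}(1/d))$ and Hoeffding's inequality \cite{H}:
a sum of $n$ independent variables, each confined to an interval of length $\ell$, deviates from its mean by $x>0$ or more
with probability at most $2\exp(-2x^2/(n\ell^2))$.

\section{Expected number of vertices of a given in-degree}
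Write $c=\ocin$, $\delta=\din$ and $\mu=1+\delta(\alpha+\gamma)$, so that $c\mu=1-\gamma$.
The total weight $W_t=t+\delta N_t$ is a random walk with bounded steps of mean $\mu$. Thus
\begin{equation}\label{W}
W_t\ge t+\delta,\qquad \E W_t=\mu t+O(1),\qquad \E(W_t-\mu t)^2=O(t).
\end{equation}
We work with sequences $x=(x_d)_{d\ge0}$, compared coordinatewise, and denote the unit vectors by $e_0,e_1,\dots$. Let
$$(Lx)_d=(d-1+\delta)x_{d-1}-(d+\delta)x_d,\qquad x_{-1}=0.$$
If $\lambda\ge0$ and $\lambda(d+\delta)\le1$, then row $d$ of $I+\lambda L$ is nonnegative, so
\begin{equation}\label{mono}
|x|\le y\quad\Longrightarrow\quad|(x+\lambda Lx)_d|\le(y+\lambda Ly)_d.
\end{equation}
The sequence $f=(f_d)$ satisfies
\begin{equation}\label{frec}
f=cLf+\alpha e_0+\gamma e_1.
\end{equation}
This is immediate in the coordinates $d\ne1$. For $d=1$, use
$f_1=\frac{1-c}{(1+c\delta)(1+c+c\delta)}$ and $1-c=\gamma+c\delta(\alpha+\gamma)$.

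Let $\cT$ be the sequence of all types, and let $m_d(t)=\E(n_{in}(t,d)\mid\cT)$.
Set $(\xi_t,\nu_t)=(1,e_0)$, $(1,0)$ or $(0,e_1)$ when step $t$ has type $(\dagger)$, $(\dagger\dagger)$ or $(\ddagger)$ respectively,
and put $\lambda_t=\xi_t/W_t$.
Given $\cT$ and $\cF_t$, a vertex of in-degree $d$ receives the next edge with probability $\lambda_t(d+\delta)$. Therefore
$$m(t+1)=(I+\lambda_tL)m(t)+\nu_t.$$
In particular, $m(t)$ depends only on the types of the steps before $t$.
Now centre by the total weight: put $g(t)=m(t)-fW_t/\mu$. The factor $W_t$ cancels the denominator of $\lambda_t$, and we get
\begin{equation}\label{grec}
g(t+1)=(I+\lambda_tL)g(t)+\eta_t,\qquad
\eta_t=\frac{\xi_t}\mu Lf+\nu_t-\frac{W_{t+1}-W_t}\mu f.
\end{equation}
The vector $\eta_t$ depends only on the type of step $t$. So the $\eta_t$ are independent and identically distributed,
and $\E\eta_t=0$ by \eqref{frec}.

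For $p\ge0$ consider the weights
\begin{equation}\label{h}
h^{(p)}_d=\prod_{k=2}^d\frac{k-1+\delta}{k+\delta+p}\asymp_p(d+1)^{-1-p},
\qquad\text{for which}\qquad
(Lh^{(p)})_d=\begin{cases}-\delta,&d=0,\\-1,&d=1,\\p\,h^{(p)}_d,&d\ge2.\end{cases}
\end{equation}
From now on $p=\frac{1-c}{2c}$, $h=h^{(p)}$ and $\|x\|=\sup_d|x_d|/h_d$.
Then $Lh\le ph$, and $h_d^2\asymp f_d$ for $d\ge1$.

\begin{lemma}\label{main}
$\E\|g(t)\|^2=O(t)$ and $\E\|Lg(t)\|^2=O(t)$.
\end{lemma}
\begin{proof}
Let $S_t=\sum_{s=t_0}^{t-1}\eta_s$. By \eqref{frec}, for $0\le i\le2$ the vectors $L^if$ and $L^i\eta_s$ lie in the span of
$f,e_0,e_1,e_2,e_3$. So $L^iS_t$ is a centred random walk with bounded steps in a finite-dimensional normed space, and
$\E\|L^iS_t\|^2=O(t)$. It therefore suffices to prove that $\E\|z(t)\|^2=O(t)$ for $z(t)=L^j(g(t)-S_t)$, where $j\in\{0,1\}$.
By \eqref{grec},
$$z(t+1)=(I+\lambda_tL)z(t)+\lambda_tL^{j+1}S_t.$$
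The five spanning vectors have coordinates $O(h_d^2)$, so we always have
\begin{equation}\label{crude}
z_d(t)=(L^jm(t))_d+O(th_d^2),\qquad (Lz(t))_d=(L^{j+1}m(t))_d+O(th_d^2).
\end{equation}
Since $m_d(t)$ is $O(t)$ and vanishes for $d>t$, this gives the crude bound $\|z(t)\|=O(t^{3+p})$.

No in-degree at time $t$ exceeds $M_t=t_0+1+\sum_{s=t_0}^{t-1}\xi_s$, and $\E M_t=c\mu t+O(1)$.
As $0<c<1$, Hoeffding's inequality shows that the event
$$\mathcal A_t=\{W_t\ge(1-c/2)\mu t\ \text{ and }\ W_t\ge M_t+\delta+2\}$$
fails with probability exponentially small in $t$. Suppose that it holds.
If $d+\delta\le W_t$, then \eqref{mono} bounds coordinate $d$ of $(I+\lambda_tL)z(t)$ in absolute value by $(1+p\lambda_t)\|z(t)\|h_d$.
If $d+\delta>W_t$, then $d>M_t+2$ and $d>t$. In this case $(L^{j+1}m(t))_d=0$, and \eqref{crude} gives
$\lambda_t(Lz(t))_d=O(h_d^2)=O(h_d/t)$. Hence, on $\mathcal A_t$,
$$
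\|z(t+1)\|\le\left(1+\frac{p\,\xi_t}{(1-c/2)\mu t}\right)\|z(t)\|+\frac{\|L^{j+1}S_t\|+O(1)}t.
$$
The factor in parentheses is independent of $z(t)$. Its root mean square is $1+\tau/t+O(t^{-2})$, where
$\tau=\frac{pc}{1-c/2}=\frac{1-c}{2-c}<\frac12$.
Put $\zeta_t=(\E\|z(t)\|^2)^{1/2}$. Minkowski's inequality, with the crude bound used outside $\mathcal A_t$, yields
$$\zeta_{t+1}\le\left(1+\tau/t+O(t^{-2})\right)\zeta_t+O(t^{-1/2}).$$
Since $\sqrt{t+1}-(1+\tau/t+O(t^{-2}))\sqrt t\sim(\frac12-\tau)t^{-1/2}$, induction from a large fixed time gives
$\zeta_t\le K\sqrt t$ for a large constant $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $y(t)=\E g(t)$. By \eqref{W}, $\E n_{in}(t,d)=f_dt+y_d(t)+O(f_d)$, so we need $y_d(t)=O(1/(d+1))$.
Taking expectations in \eqref{grec}, we obtain
$$
y(t+1)=\left(I+\frac ctL\right)y(t)+r(t),\qquad r(t)=c\,\E\left(\frac{\mu t-W_t}{tW_t}\,Lg(t)\right).
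$$
By the Cauchy--Schwarz inequality, \eqref{W} and Lemma \ref{main}, $\|r(t)\|=O(1/t)$. If $\delta=0$, then $r(t)=0$.

Let $H=2h^{(0)}-h$. As $0<h\le h^{(0)}$, we have $H_d\asymp1/(d+1)$, and \eqref{h} gives $-LH\ge\min(\delta,1,p)\,h$.
Thus, whether or not $\delta=0$, every sufficiently large constant $K$ satisfies
$$|r(t)|\le-\frac{Kc}t\,LH\qquad\text{for all }t.$$
We claim that $|y(t)|\le KH$ if $K$ is large.
For $d>t$ this holds because $y_d(t)=-f_d\E W_t/\mu=O(d^{-1/c})$.
Fix $t_1>t_0$ such that $c(t+1+\delta)\le t$ for $t\ge t_1$, and enlarge $K$ to cover the finitely many pairs $d\le t\le t_1$.
If the claim holds at a time $t\ge t_1$, and $d\le t+1$, then \eqref{mono} gives
$$|y_d(t+1)|\le KH_d+\frac{Kc}t(LH)_d+|r_d(t)|\le KH_d.$$
The claim follows by induction.
\end{proof}

\section{Concentration of the number of vertices}
\begin{lemma}\label{var}
$\Var(n_{in}(t,d)\mid\cT)\le2m_d(t)$.
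\end{lemma}
\begin{proof}
Condition on $\cT$ throughout. This fixes the vertices, their birth times and initial in-degrees, and all the $\lambda_s$.
The in-degree of each vertex is then a Markov chain with respect to $(\cF_s)$.
Let $I_v$ be the indicator that $v$ has in-degree $d$ at time $t$.
The martingale $Q^v_s=\E(I_v\mid\cF_s)$ is constant up to and including the birth time of $v$.
Afterwards it is a function of $s$ and the current in-degree of $v$.

A step with $\xi_s=0$ changes none of these martingales. For a step with $\xi_s=1$, let $J_v$ be the indicator that the existing vertex $v$
is the target, and let $q_v=\E(J_v\mid\cF_s)$. Then $Q^v_{s+1}-Q^v_s=\Delta_v(J_v-q_v)$, with $\Delta_v$ determined by $\cF_s$.
Exactly one $J_v$ equals $1$, so, summing over ordered pairs,
$$
\Var\Big(\sum_v\Delta_vJ_v\Bigm|\cF_s\Big)=\frac12\sum_{v\ne w}q_vq_w(\Delta_v-\Delta_w)^2
\le2\sum_vq_v(1-q_v)\Delta_v^2=2\sum_v\Var(\Delta_vJ_v\mid\cF_s).
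$$
Take expectations and sum over $s$. Martingale increments are orthogonal, so
$\Var\sum_vI_v\le2\sum_v\Var I_v\le2\sum_v\E I_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We have $m_d(t)-f_dt=g_d(t)+f_d(W_t/\mu-t)$. By Lemmas \ref{main} and \ref{var}, \eqref{W} and Theorem \ref{t1},
$$
\E(n_{in}(t,d)-f_dt)^2\le2\E n_{in}(t,d)+\E(m_d(t)-f_dt)^2=O\left(th_d^2+\frac1{d+1}\right).
$$
Here $h_d^2=O(f_d)$ unless $d=\alpha=0$. In that case $f_0=0$ and $n_{in}(t,0)\le N_{t_0}$, so the bound is trivial.
Chebyshev's inequality gives the second assertion.
\end{proof}

\section{Expected number of edges with given end degrees}
Assume now that all five parameters are positive. We attach the index $k=1$ (out) or $k=2$ (in) to $\mu$, $W_t$, $L$, $f$ and the counts $n(t,d)$.

\subsection{The recurrence}\label{recurrence}
In this subsection the degrees are fixed, and constants may depend on them.
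Write $U_t\reg U$ if the random variables $U_t$ are uniformly bounded, $U$ is a number, and
$$\E U_t=U+O(1/t),\qquad\E(U_t-U)^2=O(1/t).$$
This relation respects sums. It respects products too, by the Cauchy--Schwarz inequality and the identity
$U_tV_t-UV=V(U_t-U)+U(V_t-V)+(U_t-U)(V_t-V)$.

\begin{lemma}\label{sa}
Let $Y_t$ be an adapted process with a fixed initial value and uniformly bounded increments. Suppose that
$$\E(Y_{t+1}-Y_t\mid\cF_t)=V_t-U_tY_t/t,$$
where $U_t\ge0$, $U_t\reg U>0$ and $V_t\reg V$. Then $Y_t/t\reg V/(1+U)$.
\end{lemma}
\begin{proof}
Put $y=V/(1+U)$ and $Z_t=Y_t-yt$. Then $\E(Z_{t+1}-Z_t\mid\cF_t)=R_t-U_tZ_t/t$, where $R_t=V_t-(1+U_t)y\reg0$.
Since $U_t\ge0$, for some constant $C$ we have
$$\E Z_{t+1}^2\le\E Z_t^2+2\E(Z_tR_t)+C\le\E Z_t^2+C\sqrt{\E Z_t^2/t}+C.$$
By induction, $\E Z_t^2\le Kt$ for a large $K$ with $K\ge C\sqrt K+C$. Consequently
$$\E Z_{t+1}=\left(1-\frac Ut\right)\E Z_t+\E R_t-\frac{\E((U_t-U)Z_t)}t=\left(1-\frac Ut\right)\E Z_t+O\left(\frac1t\right).$$
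As $U>0$, another induction gives $\E Z_t=O(1)$.
\end{proof}

By \eqref{W} and Taylor's formula for $1/x$ on $[1,\infty)$, we have $t/W_{k,t}\reg1/\mu_k$.
Theorems \ref{t1} and \ref{t2} give $n_k(t,d)/t\reg f_{k,d}$.
So the probability that a random source ($k=1$) or target ($k=2$) has degree $d-1$ satisfies
$$
\Pi_{k,d}(t):=\frac{(d-1+\delta_k)\,n_k(t,d-1)}{W_{k,t}}\ \reg\ \pi_{k,d}:=\frac{(d-1+\delta_k)f_{k,d-1}}{\mu_k},
$$
where both sides are zero for $d=0$.

Regard $X(t)$ as an array indexed by $(d_1,d_2)$, vanishing when $d_1d_2=0$, and let $L_k$ act on the $k$th index.
Consider an existing edge with degree pair $(d_1,d_2)$. In one step its coordinate $d_k$ increases with probability
$c_k\mu_k(d_k+\delta_k)/W_{k,t}$, and both coordinates increase with probability $O(t^{-2})$. There are at most $t$ such edges.
The new edge is a loop with a given degree pair with probability $O(N_t/t^2)=O(1/t)$. Hence, in each entry,
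$$
\E(X(t+1)-X(t)\mid\cF_t)=\sum_{k=1}^2\frac{c_k\mu_k}{W_{k,t}}L_kX(t)
+\gamma\,\Pi_1\otimes e_1+\alpha\,e_1\otimes\Pi_2+\beta\,\Pi_1\otimes\Pi_2+O(1/t),
$$
where $(x\otimes y)_{d_1,d_2}=x_{d_1}y_{d_2}$. A step changes $X(t,d_1,d_2)$ by at most $d_1+d_2+1$.
We may therefore apply Lemma \ref{sa} by induction on $d_1+d_2$, with $U_t=\sum_kc_k\mu_k(d_k+\delta_k)t/W_{k,t}$:
the remaining terms involve $X$ only through $X(t,d_1-1,d_2)/t$ and $X(t,d_1,d_2-1)/t$. We conclude that
\begin{equation}\label{Xreg}
X(t,d_1,d_2)/t\reg c_X(d_1,d_2),
\end{equation}
where
\begin{equation}\label{cX}
(I-c_1L_1-c_2L_2)\,c_X=\gamma\,\pi_1\otimes e_1+\alpha\,e_1\otimes\pi_2+\beta\,\pi_1\otimes\pi_2.
\end{equation}

\subsection{Solution by integrals}\label{integrals}
On any finite rectangle of indices with a corner at $(0,0)$, the operators $L_1,L_2$ are commuting triangular matrices with negative diagonals. So
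\begin{equation}\label{res}
(I-c_1L_1-c_2L_2)^{-1}=\int_0^\infty e^{-s}e^{sc_1L_1}e^{sc_2L_2}\,ds.
\end{equation}
Drop the index $k$ for a moment. Differentiation in $x$ confirms that $P_j(x)=e^{xcL}e_j$ is the negative binomial law
$$
P_j(x)_d=\frac{\Gamma(d+\delta)}{\Gamma(j+\delta)\,(d-j)!}\,e^{-(j+\delta)cx}(1-e^{-cx})^{d-j}\qquad(d\ge j).
$$
In particular, $(d-1+\delta)P_j(x)_{d-1}=(j+\delta)e^{cx}P_{j+1}(x)_d$.
Inverting \eqref{frec} as in \eqref{res} gives $f=\int_0^\infty e^{-x}(w_0P_0(x)+w_1P_1(x))\,dx$, where $(w_0,w_1)$ is $(\gamma,\alpha)$ for $k=1$
and $(\alpha,\gamma)$ for $k=2$. Hence $\pi=\int_0^\infty\Phi(x)\,dx$ and, by the semigroup property,
$$
e^{scL}\pi=e^{(1-c)s}\int_s^\infty\Phi(x)\,dx,\qquad\text{where}\quad
\Phi(x)=e^{-(1-c)x}\sum_{j=0}^1\frac{w_j(j+\delta)}\mu P_{j+1}(x).
$$
Let $\Phi_k(x)$ be coordinate $d_k$ of this vector on side $k$, and let $\Psi(y)=e^{-c_1y}(e^{yc_2L_2}e_1)_{d_2}$.
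Define $c_{X1},c_{X2},c_{X3}$ by applying \eqref{res} to the three terms on the right of \eqref{cX}. Then
\begin{equation}\label{exact}
c_{X1}=\gamma\iint_{0<y<x}\Phi_1(x)\Psi(y)\,dx\,dy,\qquad
c_{X3}=\beta\iint_{x,y>0}\Phi_1(x)\Phi_2(y)\int_0^{\min(x,y)}e^{\theta s}\,ds\,dx\,dy,
\end{equation}
and $c_{X2}$ is obtained from $c_{X1}$ by exchanging the two sides and $\alpha$ with $\gamma$.

\subsection{Large degrees}
Extend $P_j(x)$ by zero to $x<0$. For $j\in\{1,2\}$, $d\ge2$ and $u=de^{-cx}\in(0,\infty)$ we have
\begin{equation}\label{local}
P_j(x)_d=\frac{u^{j+\delta}e^{-u}}{d\,\Gamma(j+\delta)}\,\omega,\qquad\text{where}\quad
\omega=O(1)\quad\text{and}\quad\omega=1+O\left(\frac{1+u^2}d\right).
\end{equation}
Indeed, $\omega=(1+O(1/d))\,e^u(1-u/d)^{d-j}$ for $u\le d$, and $\omega=0$ otherwise.
This is bounded because $1-u/d\le e^{-u/d}$, and boundedness implies the second estimate when $u^2\ge d/4$.
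When $u^2<d/4$, use $(d-j)\ln(1-u/d)=-u+O((u+u^2)/d)$.

\begin{proof}[Proof of Theorem \ref{t3}]
The formula for $\E X$ is part of \eqref{Xreg}. In \eqref{exact}, substitute $u=d_1e^{-c_1x}$ and $v=d_2e^{-c_2y}$, that is,
$$x=\ln T_1-\frac{\ln u}{c_1},\qquad y=\ln T_2-\frac{\ln v}{c_2}.$$
The region $y<x$ becomes $\Omega$. Up to the factors $\omega$ from \eqref{local}, the measures $\Phi_1(x)\,dx$, $\Phi_2(y)\,dy$ and $\Psi(y)\,dy$ become
$$
\frac1{T_1}\sum_i\rho_iu^{a_i-1}e^{-u}\,du,\qquad
\frac1{T_2}\sum_j\sigma_jv^{b_j-1}e^{-v}\,dv,\qquad
\frac{T_2^{\theta-1}}{c_2\Gamma(1+\delta_2)}\,v^{b_0'-1}e^{-v}\,dv.
$$
On $\Omega$, the inner integral in $c_{X3}$ equals $(T_2^\theta v^{-\theta/c_2}-1)/\theta$ if $\theta\ne0$, and
$\ln T_2-(\ln v)/c_2$ if $\theta=0$. Outside $\Omega$ the same holds with $T_1,u,c_1$ in place of $T_2,v,c_2$.
Setting $\omega=1$ thus gives exactly the stated main terms. All the integrals converge, as $a_i',b_j'>0$.

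The factors $\omega$ multiply each integrand by $1+O\left(\frac{1+u^2}{d_1}+\frac{1+v^2}{d_2}\right)$. For fixed $a,b>0$,
\begin{equation}\label{kappa}
\kappa_1(a,b)\asymp\min(1,T_1/T_2)^{c_1a}.
\end{equation}
For the upper bound, use $\kappa_1\le\Gamma(a)\Gamma(b)$ or drop $e^{-u}$; for the lower bound, restrict to $u,v<1$.
It follows that $\kappa_1(a+2,b)$ and $\kappa_1(a,b+2)$ are $O(\kappa_1(a,b))$.
The same is true of $\kappa_2$ by symmetry, and trivially of $\Gamma(a)\Gamma(b)$.
So each main term of $c_{X1}$, of $c_{X2}$ and, for $\theta\ne0$, of $c_{X3}$ is multiplied by $\Lambda$.
For $\theta=0$ we have $|\min(x,y)|=O(\ln\min(d_1,d_2)+|\ln u|+|\ln v|)$.
The error in $T_1T_2\,c_{X3}$ is then $O((1/d_1+1/d_2)\ln\min(d_1,d_2))$, which is within the stated bound.

Finally, let $d_1,d_2\to\infty$ with $T_1/T_2\to0$; the other case is symmetric.
By \eqref{kappa}, $\kappa_2(a,b)\to\Gamma(a)\Gamma(b)$, and $\kappa_1(a_i,b)=O(T_1/T_2)$ because $c_1a_i>1$.
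If $\theta>0$, then $T_2^\theta\kappa_1(a_i,b)=o(T_1^\theta)$ since $\theta<1$, and the terms containing $T_1^\theta$ give $D_-$.
If $\theta<0$, all terms containing $T_1^\theta$ or $T_2^\theta$ tend to zero, leaving $D/|\theta|$.
If $\theta=0$, then at $(a_i,b_j)$
$$\kappa_1\ln T_2+\kappa_2\ln T_1=\Gamma(a_i)\Gamma(b_j)\ln T_1+\kappa_1\ln(T_2/T_1)=\Gamma(a_i)\Gamma(b_j)\ln T_1+o(1),$$
and all other terms are bounded.
\end{proof}

\section{Concentration of the number of edges}
\begin{proof}[Proof of Theorem \ref{t4}]
By \eqref{Xreg}, $\Var X(t,d_1,d_2)=O_{d_1,d_2}(t)$. By Chebyshev's inequality, a deviation of $\sqrt t\ln t$ or more from the mean
has probability $O_{d_1,d_2}(\ln^{-2}t)$.
\end{proof}

\end{document}
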